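# A short proof of the Bérczes–Evertse–Győry bounds for classes of binary forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérczes, Evertse and Győry bounded the number of classes of binary forms over the $S$-integers of a number field with given invariant order, and with given discriminant. We give short proofs of all three of their theorems, with $O(n^2)$ in place of their exponent $24n^3$. The algebraic part reduces to one lemma: if two forms differ by a rational substitution $U$, then the transition matrix between their orders, modulo constants, is a scalar multiple of $\mathrm{Sym}^{n-2}U$. As in the original, the Diophantine input is the Beukers–Schlickewei bound for $x+y=1$.

## 1. Introduction

Let $k$ be a number field, $S$ a finite set of $s$ places containing the infinite ones, and $R$ the ring of $S$-integers. Fix $n\ge3$ and put $N=n(n-1)/2$. For a binary form $P$ and a matrix $U=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, write $P_U=P(aX+bY,cX+dY)$. The forms $F$ and $F_U$ are *equivalent* if $U\in\mathrm{GL}_2(R)$.

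Let $F=a_0X^n+\dots+a_nY^n\in R[X,Y]$ and $F(\theta,1)=0$. The *invariant order* is the module
$$\mathcal O_{F,\theta}=R+R\zeta_1+\dots+R\zeta_{n-1},\qquad \zeta_m=a_0\theta^m+a_1\theta^{m-1}+\dots+a_{m-1}\theta .$$

For odd $m$ put $h(m)=1$. For even $m$ let $h(m)$ be the number of ideal classes of $R$ with trivial square. For a non-zero ideal $\mathfrak c$ of $R$, let $\omega(\mathfrak c)$ be its number of prime divisors and $\tau(\mathfrak c)$ its number of divisors. Let $\tau_N(\mathfrak c)$ be the number of $N$-tuples of ideals whose product divides $\mathfrak c$, and put
$$\Sigma(\mathfrak c)=\sum_{\mathfrak b^N\mid\mathfrak c}\#(R/\mathfrak b).$$
We write $D(F)$ for the discriminant of $F$. For a product $K$ of finite extensions of $k$, we write $R_K$ for the integral closure of $R$ in $K$, and $\mathfrak d_K$ for its discriminant over $R$.

### Known results

Birch and Merriman [BM] proved that the forms of given degree and given non-zero discriminant lie in finitely many classes. Bérczes, Evertse and Győry made this quantitative.

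**Theorem A** ([BEG, Theorem 2.1]). *Let $\mathcal O$ be an $R$-order in an extension of $k$ of degree $n$. The forms in $R[X,Y]$ that are irreducible over $k$ and whose invariant order is isomorphic to $\mathcal O$ as an $R$-algebra lie in at most $2^{24n^3s}h(n)$ classes.*

**Theorem B** ([BEG, Theorem 2.3]; the case $t=0$ is their Theorem 2.2). *Let $K_0,\dots,K_t$ be extensions of $k$ whose degrees $n_0,\dots,n_t$ have sum $n$, with $n_0\ge3$. Let $\mathfrak c$ be a non-zero ideal of $R$. Consider the forms $F=F_0\cdots F_t$, where $F_i\in R[X,Y]$ is irreducible over $k$ and has a zero generating $K_i$. Those with $(D(F))=\mathfrak c^2\mathfrak d_{K_0}\cdots\mathfrak d_{K_t}$ lie in at most*
$$2^{24n^3(s+\omega(\mathfrak c))}\,\tau_N(\mathfrak c^2)\,\Sigma(\mathfrak c)\,h(n_0)$$
*classes.*

Evertse and Győry reworked the subject in [EG, Chapter 17]. For $R=\mathbb Z$, their Theorem 17.1.1 lowers the bound in Theorem A to $2^{5n^2}$, the best published bound we know for general $n$. For $R=\mathbb Z$ and $n=4$, Bhargava [B] obtained $10$.

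The shortest account of the algebraic steps that we know is Evertse's [E, §2]. It reproduces the relevant lemmas of [EG] for primitive forms over a principal ideal domain. Our comparison with [EG] relies on that account.

### What is proved here

Let $K$ be a product of finite extensions of $k$, of total degree $n$. Let $L\subset\mathbb C$ be a finite Galois extension of $k$ that splits $K$, and let $x\mapsto x^{(i)}$ ($1\le i\le n$) be the $k$-algebra homomorphisms $K\to L$. We abbreviate $\theta^{(i)}$ to $\theta_i$. Thus $K=k[\theta]$ exactly when the $\theta_i$ are distinct.

A *marked form* is a pair $(F,\theta)$ where $F\in R[X,Y]$ is a form of degree $n$ with $a_0\ne0$, $K=k[\theta]$ and $F(\theta,1)=0$. We write $\theta=U\theta'$ if the Möbius transformation $U$ sends $\theta'_i$ to $\theta_i$ for every $i$. Marked forms $(F,\theta)$ and $(F',\theta')$ are *equivalent* if $F'=F_U$ and $\theta=U\theta'$ for some $U\in\mathrm{GL}_2(R)$.

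**Theorem 1.** *For every $R$-order $\mathcal O$ in $K$, the marked forms with $\mathcal O_{F,\theta}=\mathcal O$ lie in at most*
$$2^{4(n-3)(ns+4)}\,n^s\,h(n)\ \le\ 2^{5n^2s}h(n)$$
*classes.*

**Theorem 2.** *For every non-zero ideal $\mathfrak c$ of $R$, the marked forms with $(D(F))=\mathfrak c^2\mathfrak d_K$ lie in at most*
$$2^{5n^2(s+\omega(\mathfrak c))}\,\tau(\mathfrak c^2)^n\,\Sigma(\mathfrak c)\,h(n)$$
*classes.*

The forms may be imprimitive or reducible, and $R$ need not be a principal ideal domain. Section 5 deduces Theorems A and B in full.

### What is new

The contribution is the proof. It makes the following replacements.

| Task | Earlier argument | Argument here |
|---|---|---|
| Rational to integral equivalence, for a given order | Invariance of the order and Smith normal form ([BEG, Lemma 5.2], [E, Lemma 2.6]), then gluing over all primes ([BEG, §3]) | One global inclusion, Lemma 3(b), applied to $U$ and $U^{-1}$ |
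| Rank of the group containing the cross ratios | Auxiliary fields with their class numbers and fundamental units, and recovery of the content of $F$ from its order ([BEG, Lemmas 5.1, 6.3]) | A dimension count in a real vector space |
| Rational to integral equivalence, for a given discriminant | Index forms, Galois orbits of ideals attached to pairs of roots, and an inductive descent at each prime ([BEG, Lemmas 4.2–4.6]) | Lemma 3(b) again, and one ideal of $R_K$ attached to each lattice |
| Reducible forms | A separate bound for resultant equations ([BEG, §8]) | The same proof as for irreducible forms |

Several ideas are inherited. The reduction to unit equations goes back to [BM]. Marked forms, the use of cross ratios, identity (2) below, the inversion of the primes dividing $\mathfrak c$, and the count by Hermite normal forms all occur in [BEG]. We recall the device of solving a system of unit equations one equation at a time from the work of Evertse and Győry. Wood [W] identified the invariant order modulo constants with a symmetric power. We derive the explicit form of this that we need.

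### Tools

For a non-zero polynomial or matrix $P$, let $[P]$ be the fractional ideal generated by its coefficients. We take it in $R$ or in $R_L$ as appropriate; inclusions between fractional ideals of $R$ can be tested in $R_L$.

We use Dirichlet's $S$-unit theorem and textbook facts about Dedekind domains. Among these are Gauss's lemma $[PQ]=[P][Q]$ and the identity $(x_1,\dots,x_r)^m=(x_1^m,\dots,x_r^m)$. The only other input is the following.

**Theorem BS** (Beukers–Schlickewei [BS]). *A finitely generated subgroup of $(\mathbb C^*)^2$ of rank $r$ contains at most $2^{8r+8}$ pairs $(x,y)$ with $x+y=1$.*

This is also the input of [BEG], and something of its kind is unavoidable. The forms $XY(X-Y)(X-uY)$ with $u,1-u\in R^*$ have unit discriminant, so Theorem 2 implies that the $S$-unit equation has finitely many solutions.

## 2. The transition matrix between two orders

Let $(F,\theta)$ be a marked form. Put $\ell_i=X-\theta_iY$, so that $F=a_0\ell_1\cdots\ell_n$. Horner's rule gives
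$$F/\ell_i=a_0X^{n-1}+\sum_{m=1}^{n-1}\bigl(\zeta_m^{(i)}+a_m\bigr)X^{n-1-m}Y^m. \tag{1}$$
For $i\ne j$, subtract the same identity for $j$ and divide by $Y$. The determinant of the coefficients of $\ell_i,\ell_j$ is $\theta_i-\theta_j$, so we obtain
$$P_{ij}:=\frac{\det(\ell_i,\ell_j)}{\ell_i\ell_j}\,F=\sum_{m=1}^{n-1}\bigl(\zeta_m^{(i)}-\zeta_m^{(j)}\bigr)X^{n-1-m}Y^{m-1}. \tag{2}$$
For $j,l\ge2$, the value $P_{1j}(\theta_l,1)$ is non-zero exactly when $l=j$. Hence $P_{12},\dots,P_{1n}$ is a basis of the binary forms of degree $n-2$ over $L$.

Objects belonging to a second marked form $(F',\theta')$ carry a prime. If $\theta=U\theta'$ with $U\in\mathrm{GL}_2(k)$, then $\ell_i'$ is proportional to $(\ell_i)_U$ for each $i$. Therefore $F'=\lambda F_U$ for some $\lambda\in k^*$.

**Lemma 3.** *Suppose that $\mathfrak c\,\mathcal O_{F',\theta'}\subseteq\mathcal O_{F,\theta}$ for a non-zero ideal $\mathfrak c$ of $R$.*

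*(a) For all $i\neq j$ we have $\mathfrak c\,[P'_{ij}]\subseteq[P_{ij}]$.*

*(b) If $\theta=U\theta'$ and $F'=\lambda F_U$ with $U\in\mathrm{GL}_2(k)$, then*
$$\mathfrak c\,\lambda\,(\det U)\,[U]^{n-2}\subseteq R .$$

*Proof.* The elements $1,\zeta_1,\dots,\zeta_{n-1}$ form a $k$-basis of $K$. Write $\zeta'_m=t_{m0}+\sum_{p\ge1}t_{mp}\zeta_p$. By hypothesis, every $t_{mp}$ lies in $\mathfrak c^{-1}$. Let $T$ be the linear operator on forms of degree $n-2$ that multiplies coefficient vectors by the matrix $(t_{mp})_{m,p\ge1}$. By (2),
$$TP_{ij}=P'_{ij},$$
which proves (a).

For (b), note that the definition of $P'_{ij}$ is unchanged when $\ell'_i$ or $\ell'_j$ is rescaled. We may therefore compute it with $(\ell_i)_U$ and $(\ell_j)_U$, and we find $P'_{ij}=\lambda(\det U)(P_{ij})_U$. Since the $P_{ij}$ span,
$$TP=\lambda(\det U)\,P_U\qquad\text{for every form $P$ of degree } n-2 .$$
Taking $P=X^{n-2}$ and $P=Y^{n-2}$ shows that $\lambda(\det U)x^{n-2}\in\mathfrak c^{-1}$ for each entry $x$ of $U$. These four powers $x^{n-2}$ generate $[U]^{n-2}$. ∎

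## 3. Proof of Theorem 1

All marked forms in this section have invariant order $\mathcal O$. Call two of them *projectively equivalent* if $\theta=U\theta'$ for some $U\in\mathrm{GL}_2(k)$.

### Step 1. A projective class contains at most $n^sh(n)$ classes.

Fix a member $(F,\theta)$. For any member $(F',\theta')$, write $\theta=U\theta'$ and $F'=\lambda F_U$. Put $\mathfrak a=[U]$ and $\delta=\det U$, so that $[U^{-1}]=\delta^{-1}\mathfrak a$. Lemma 3(b) with $\mathfrak c=R$, applied in both directions, shows that
$$\lambda\delta\,\mathfrak a^{n-2}\qquad\text{and}\qquad(\lambda\delta)^{-1}(\delta^{-1}\mathfrak a)^{n-2}$$
are integral ideals. Their product is $(\delta^{-1}\mathfrak a^2)^{n-2}$, which contains $R$ because $\delta\in\mathfrak a^2$. So both ideals equal $R$. Since $n\ge3$, it follows that
$$\mathfrak a^2=(\delta),\qquad \mathfrak a^n=(\lambda^{-1}),\qquad [U^{-1}]=\mathfrak a^{-1}. \tag{3}$$

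We are free to replace $(U,\lambda)$ by $(zU,z^{-n}\lambda)$ with $z\in k^*$. By (3), the class of $\mathfrak a$ is killed by $\gcd(2,n)$, so we can make $\mathfrak a$ one of $h(n)$ fixed ideals. Then (3) determines $\lambda$ up to a unit. Using $z\in R^*$, we can make $\lambda$ one of $[R^*:R^{*n}]$ fixed numbers. This index is at most $n^s$, because $R^*$ is generated by $s$ elements.

Suppose that $(F',\theta')$ and $(F'',\theta'')$, with matrices $U$ and $V$, give the same pair $(\mathfrak a,\lambda)$. By (3), both $W=U^{-1}V$ and its inverse have entries in $\mathfrak a^{-1}\mathfrak a=R$. Also $F''=F'_W$ and $\theta'=W\theta''$. So the two marked forms are equivalent.

### Step 2. There are at most $2^{4(n-3)(ns+4)}$ projective classes.

Let $\chi(\theta)$ be the tuple of all cross ratios
$$\chi_{ijpq}(\theta)=\frac{(\theta_i-\theta_j)(\theta_p-\theta_q)}{(\theta_i-\theta_p)(\theta_j-\theta_q)}=\frac{P_{ij}P_{pq}}{P_{ip}P_{jq}}\qquad(i,j,p,q\text{ distinct}). \tag{4}$$
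For $4\le l\le n$, let $\pi_l$ be the projection of such tuples onto the two coordinates indexed by $(1,2,3,l)$ and $(1,l,3,2)$. The pair $\pi_l\chi(\theta)$ solves $x+y=1$.

*These $n-3$ pairs determine the projective class.* Suppose that they agree for $\theta$ and $\theta'$. Let $U\in\mathrm{GL}_2(L)$ be the unique matrix with first non-zero entry $1$ that sends $\theta'_i$ to $\theta_i$ for $i=1,2,3$. It preserves cross ratios, so it sends $\theta_i'$ to $\theta_i$ for all $i$. Each $\sigma\in\mathrm{Gal}(L/k)$ permutes the indices by the rule $\sigma(x^{(i)})=x^{(\sigma i)}$, so $\sigma U$ has the same properties as $U$. Hence $U\in\mathrm{GL}_2(k)$. This already settles $n=3$, so assume $n\ge4$.

*The tuples lie in one coset of a group of small rank.* By Lemma 3(a), the ideals $[P_{ij}]$ are the same for all our marked forms. By (4) and Gauss's lemma, so are the ideals $(\chi_{ijpq}(\theta))$. Thus the quotients $\chi(\theta')/\chi(\theta)$ generate a group $\Gamma$ of tuples of units of $R_L$. We claim that
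$$\operatorname{rank}\Gamma\le (N-n)s=\tfrac12n(n-3)s. \tag{5}$$

Consider the map $\mathrm{Log}\colon\gamma\mapsto(\log|\gamma_{ijpq}|_w)$, where $w$ runs over the extensions to $L$ of the absolute values in $S$. By Dirichlet's theorem, $\Gamma$ is finitely generated, and on $\Gamma$ this map has finite kernel and discrete image. So it suffices to show that all vectors $\mathrm{Log}\,\chi(\theta)$ lie in one real vector space of dimension at most $(N-n)s$.

Fix $v\in S$ and one extension $|\cdot|_v$ to $L$. Put $u_{ij}=u_{ji}=\log|\theta_i-\theta_j|_v$. Every extension $w$ of $v$ has the form $|x|_w=|\sigma x|_v$, and then
$$\log|\chi_{ijpq}(\theta)|_w=u_{\sigma i,\sigma j}+u_{\sigma p,\sigma q}-u_{\sigma i,\sigma p}-u_{\sigma j,\sigma q}.$$
So the coordinates above $v$ are the image of $(u_{ij})\in\mathbb R^N$ under a linear map independent of $\theta$. This map kills the $n$-dimensional space of arrays $u_{ij}=z_i+z_j$, so its rank is at most $N-n$. Summing over $v$ proves (5).

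*Counting the pairs.* Put $\Gamma_3=\Gamma$. For $4\le l\le n$ put
$$\Gamma_l=\Gamma_{l-1}\cap\ker\pi_l,\qquad r_l=\operatorname{rank}\pi_l(\Gamma_{l-1}).$$
Then $\sum_l r_l\le\operatorname{rank}\Gamma$. Once the pairs $\pi_m\chi(\theta)$ with $4\le m<l$ are fixed, $\pi_l\chi(\theta)$ lies in one coset of $\pi_l(\Gamma_{l-1})$. That coset generates a group of rank at most $r_l+1$, so Theorem BS leaves at most $2^{8r_l+16}$ choices for the pair. By (5), the total number of choices is at most
$$2^{4n(n-3)s+16(n-3)}=2^{4(n-3)(ns+4)}.$$

Multiplying the bounds of Steps 1 and 2 gives the first bound in Theorem 1. The second follows from
$$4(n-3)(ns+4)+s\log_2n\le(4n^2+5n-48)s\le5n^2s. \qquad ∎$$

## 4. Proof of Theorem 2

Let $(F,\theta)$ be any marked form. Since $1\in[\ell_i]$, Gauss's lemma gives $[F/\ell_i]\subseteq[F]$. By (1), the $\zeta_m$ are therefore integral over $R$, that is, $\mathcal O_{F,\theta}\subseteq R_K$.

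The basis $1,\zeta_1,\dots,\zeta_{n-1}$ arises from $1,\theta,\dots,\theta^{n-1}$ by a triangular matrix of determinant $a_0^{n-1}$. Its discriminant is thus $a_0^{2n-2}\prod_{i<j}(\theta_i-\theta_j)^2=D(F)$. Hence
$$(D(F))=\mathfrak i^2\,\mathfrak d_K, \tag{6}$$
where the integral ideal $\mathfrak i$ is the module index of $\mathcal O_{F,\theta}$ in $R_K$. We call $\mathfrak i$ the *index* of the marked form.

We must count the marked forms of index $\mathfrak c$. The index annihilates the quotient module, so they satisfy
$$\mathfrak cR_K\subseteq\mathcal O_{F,\theta}\subseteq R_K. \tag{7}$$

### Step 1. Reduction to lattices.

Enlarge $S$ by the primes dividing $\mathfrak c$, and let $R'$ be the resulting ring. By (7), all our forms have the same invariant order over $R'$. The class group of $R'$ is a quotient of the finite class group of $R$, so $h(n)$ does not increase. By Theorem 1, the forms lie in at most
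$$2^{5n^2(s+\omega(\mathfrak c))}h(n) \tag{8}$$
classes over $R'$. It remains to show that those in one such class lie in at most $\tau(\mathfrak c^2)^n\,\Sigma(\mathfrak c)$ classes over $R$.

Fix one of them, $(F,\theta)$. Each is $(F_U,U^{-1}\theta)$ for some $U\in\mathrm{GL}_2(k)$, and its class over $R$ is determined by the lattice $UR^2\subset k^2$. So we count these lattices.

Since $D(F_U)=(\det U)^{2N}D(F)$, we have $\det U\in R^*$. By (7), Lemma 3(b) applies and gives $(\mathfrak c[U])^{n-2}\subseteq\mathfrak c[U]^{n-2}\subseteq R$. Hence $[U^{-1}]=[U]\subseteq\mathfrak c^{-1}$, which means that
$$\mathfrak cR^2\subseteq UR^2\subseteq\mathfrak c^{-1}R^2. \tag{9}$$

### Step 2. The lattices generate at most $\tau(\mathfrak c^2)^n$ ideals.

Embed $k^2$ in $K$ by $\ell(x,y)=x-\theta y$. Consider the fractional ideals $I=\ell(UR^2)R_K$ and $I_0=\ell(R^2)R_K$ of $R_K$, which is a product of Dedekind domains. By (9), $\mathfrak cII_0^{-1}$ is an integral ideal dividing $\mathfrak c^2R_K$.

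Suppose that $\mathfrak p^m$ exactly divides $\mathfrak c^2$, and that the primes of $R_K$ above $\mathfrak p$ have ramification indices $e_j$. Their contribution to the number of divisors of $\mathfrak c^2R_K$ is
$$\prod_j(me_j+1)\le(m+1)^{\sum_j e_j}\le(m+1)^n .$$
So there are at most $\tau(\mathfrak c^2)^n$ possibilities for $I$.

### Step 3. Each ideal comes from at most $\Sigma(\mathfrak c)$ lattices.

Fix $I$, and one matrix $U$ that gives it. Every lattice giving $I$ is contained in the lattice $M=\ell^{-1}(I)$. Let $\mathfrak e^{-1}$ be the fractional ideal generated by the numbers $\det V$, where $V$ runs over the non-singular matrices with both columns in $M$. Our lattices have unit determinant, so each has index $\mathfrak e$ in $M$.

We claim that $\mathfrak e^N\mid\mathfrak c$. Take such a $V$. The coefficients of $(\ell_i)_V$ are the values of $\ell_i$ at the columns of $V$. They lie in $I^{(i)}R_L=[(\ell_i)_U]$. By Gauss's lemma,
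$$[F_V]\subseteq[F_U]\subseteq R .$$
After adding a suitable integer multiple of the second column of $V$ to the first, we may assume $F_V(1,0)\neq0$. Then $(F_V,V^{-1}\theta)$ is a marked form. By (6), its index is $(\det V)^N\mathfrak c$, so this ideal is integral. As $V$ was arbitrary, $\mathfrak e^{-N}\mathfrak c\subseteq R$, as claimed.

A lattice of rank two has $\sum_{\mathfrak b\mid\mathfrak e}\#(R/\mathfrak b)$ sublattices of index $\mathfrak e$. Indeed, this count is multiplicative in $\mathfrak e$. For $\mathfrak e=\mathfrak p^m$ and a uniformizer $\varpi$ at $\mathfrak p$, the sublattices correspond to the Hermite normal forms $\left(\begin{smallmatrix}\varpi^j&b\\0&\varpi^{m-j}\end{smallmatrix}\right)$ with $0\le j\le m$ and $b$ taken modulo $\mathfrak p^j$. Since $\mathfrak e^N\mid\mathfrak c$, the sum is at most $\Sigma(\mathfrak c)$. ∎

## 5. Deduction of Theorems A and B

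**Theorem A.** Let $K$ be the fraction field of $\mathcal O$. An $R$-algebra isomorphism from the invariant order of $F$ onto $\mathcal O$ extends to the fraction fields. It carries the chosen zero of $F(X,1)$ to an element $\theta\in K$ with $\mathcal O_{F,\theta}=\mathcal O$. Now apply Theorem 1. ∎

**Theorem B.** Put $K=K_0\times\dots\times K_t$, so that $\mathfrak d_K=\prod_i\mathfrak d_{K_i}$. After a substitution from $\mathrm{SL}_2(\mathbb Z)$ we may assume $F(1,0)\ne0$. Choose a zero of $F_i(X,1)$ generating $K_i$ for each $i$. Since $D(F)\neq0$, these zeros form an element $\theta\in K$ for which $(F,\theta)$ is a marked form. Its index is $\mathfrak c$.

Because $N\ge n$, every prime power satisfies
$$\tau(\mathfrak p^m)^n=(m+1)^n\le n!\binom{m+n}{n}\le2^{n^2}\binom{m+N}{N}=2^{n^2}\tau_N(\mathfrak p^m).$$
So Theorem 2 bounds the number of classes by
$$2^{6n^2(s+\omega(\mathfrak c))}\,\tau_N(\mathfrak c^2)\,\Sigma(\mathfrak c)\,h(n).$$

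It remains to replace $h(n)$ by $h(n_0)$ in (8) for this family. Work over $R'$, where each form has index $R'$. If $0\ne z\in[F]^{-1}$, then $(zF,\theta)$ is a marked form of index $z^{n-1}R'$, so $z\in R'$. Thus $[F]=R'$. As the factors $F_i$ are integral, Gauss's lemma gives $[F_0]=R'$.

Now run Step 1 of Section 3 over $R'$, with both $F$ and $F'$ in the family. Comparing zeros gives $F_0'=\mu(F_0)_U$ for some $\mu\in k^*$. Since $[U]=\mathfrak a$ and $[U^{-1}]=\mathfrak a^{-1}$, substitution gives
$$[(F_0)_U]\subseteq\mathfrak a^{n_0}[F_0]\qquad\text{and}\qquad[F_0]\subseteq\mathfrak a^{-n_0}[(F_0)_U].$$
As $[F_0]=[F_0']=R'$, we conclude that $\mathfrak a^{n_0}=(\mu^{-1})$. So the class of $\mathfrak a$ is killed by $\gcd(2,n_0)$, and there are at most $h(n_0)$ choices for it. This proves Theorem B, with $6n^2$ in place of $24n^3$. ∎
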